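# Viscoelastic flows in a rough channel without stress diffusion: a wall law with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time-dependent Oldroyd flows without stress diffusion in a two- or three-dimensional channel with roughness of size $\varepsilon\ll1$. The Reynolds number, the Weissenberg number and the size of the data are arbitrary, and the roughness need not be periodic. We prove that the flow exists on a time interval independent of $\varepsilon$, and that it is uniformly controlled exactly as long as a family of nonlinear boundary layers keeps a bounded stress. On this whole interval we justify the expansion at order one. The roughness acts through a slip which depends on the history of the wall shear. At high Weissenberg number, elasticity can cancel the entire Newtonian slip.

## 1. Introduction

Seen from a distance, a rough wall acts on a Newtonian fluid like a flat wall with a small slip, proportional to the shear rate. This Navier wall law was justified for periodic patterns by Y. Achdou, O. Pironneau and F. Valentin [1] and by W. Jäger and A. Mikelić [19]. Random patterns were treated by D. Gérard-Varet and co-authors [4, 11, 12], and more recently in [16]. For time-dependent flows over periodic patterns, see [15].

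Much less is known for complex fluids. Power-law fluids, which have no elasticity, are studied in [13]. For polymers, slip laws with memory have been postulated on phenomenological grounds [24, 6], and the linear response to a slightly wavy wall has been computed [23]. The models considered here read
$$
\begin{aligned}
&\mathrm{Re}\,(\partial_tu+u\cdot\nabla u)-\nu\Delta u+\nabla p=\operatorname{div}\sigma+f,\qquad \operatorname{div}u=0,\\
&\partial_t\sigma+u\cdot\nabla\sigma=G(\sigma,\nabla u),
\end{aligned}\tag{1.1}
$$
where $\mathrm{Re}\ge0$, $\nu>0$, and $G(\sigma,L)$ is smooth, symmetric-valued and affine in $L$. The Giesekus and Phan-Thien–Tanner models have this form. The Oldroyd model corresponds to $\nu=1-r$ and
$$
G=\mathbb W\sigma-\sigma\mathbb W+a(\sigma\mathbb D+\mathbb D\sigma)+\mathrm{We}^{-1}(2r\mathbb D-\sigma),
$$
where $\mathbb D,\mathbb W$ are the symmetric and skew parts of $L$, $0<r<1$ and $|a|\le1$. The case $a=1$ is Oldroyd-B.

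The closest earlier work is that of L. Chupin and S. Martin [8]. They add a diffusion of the stress and expand small steady flows over a periodic wall at every order. The diffusion makes the first velocity boundary layer a Stokes problem, so the first-order slip is Newtonian. They observe that their expansion fails, even formally, without diffusion, and they leave random walls open. The recent homogenization result [22] in porous media also uses stress diffusion, and elasticity disappears from its limit.

In this paper we remove the diffusion, the periodicity and the smallness together, for the initial value problem. Let $u_0$ be a smooth flow in the flat channel on $[0,T]$.

- The rough flows exist on $[0,T]$, with stress uniformly bounded and velocity gradient uniformly bounded in $L^1_tL^\infty_x$, **if and only if** the associated boundary layers have a bounded stress (Theorem 2).
- In that case $u=u_0+\varepsilon u_1+o(\varepsilon)$ in $L^2$. The correction $u_1$ is driven by a slip $s(t,x)$, determined by the local statistics of the wall, the initial stress and the past wall shear at $x$ (Theorem 3).
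- The condition always holds for short times. It holds for any $T$ if the pattern is shallow enough, or if the constitutive law confines the stress (Corollary 4).
- For Oldroyd-B the memory is real, and it can remove the whole Newtonian slip (Proposition 10).

Since the boundary layer is fully nonlinear, we do not build an accurate approximate solution. We show instead that the perturbation of the stress and of the velocity gradient decays like $(\varepsilon/y)^\beta$ with $\beta>1/2$, starting from the large-scale Lipschitz estimate of [17, 18]. Quadratic terms are then integrable across the layer. They concentrate on the wall, where a duality argument converts them into slip.

Some questions remain outside our scope: steady flows, infinite time intervals, patterns with corners, and a rate for the term $o(\varepsilon)$.

Section 2 states the problem and Section 3 introduces the elementary problems, which are analysed in Section 4. Section 5 contains the error estimates and the main theorems. Section 6 evaluates the slip, and Section 7 gathers some remarks.

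## 2. The Oldroyd system in a rough channel: statement of the problem

Let $d\in\{1,2\}$ and $n=d+1$. We write $e$ for the vertical unit vector, $\xi'$ for the horizontal part of a vector, and $|\cdot|_q$ for the spatial $L^q$ norm. We set $(\nabla u)_{ij}=\partial_ju_i$ and take divergences row by row.

Fix $M$, and let $\mathscr H$ be the set of $H:\mathbb R^d\to[0,1]$ with $\|\nabla H\|_{W^{2,\infty}}\le M$. It is compact for the $C^2_{\rm loc}$ topology. Along a sequence $\varepsilon\to0$, take any $H_\varepsilon\in\mathscr H$ of period $1/\varepsilon$, and set
$$
\omega_\varepsilon=\{(x,y)\in\mathbb T^d\times\mathbb R:\ -\varepsilon H_\varepsilon(x/\varepsilon)<y<1\},\qquad \omega_0=\mathbb T^d\times(0,1).
$$

The pattern seen from $x$ is $H^x_\varepsilon=H_\varepsilon(x/\varepsilon+\cdot)$. Let $\mathcal K\subset\mathbb T^d\times\mathscr H$ be the set of cluster points of all sequences $(x_\varepsilon,H_\varepsilon^{x_\varepsilon})$. As in [2], we describe the wall by a measure on patterns: we assume that, for $x$ uniformly distributed, the law of $(x,H_\varepsilon^x)$ converges weakly to $dx\,\mathbb P_x(dH)$. By compactness, **this is always true along a subsequence**. The limit is carried by $\mathcal K$. Since $H^x_\varepsilon(\cdot+h)=H_\varepsilon^{x+\varepsilon h}$, almost every $\mathbb P_x$ is translation invariant.

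For a periodic pattern, $\mathbb P_x$ is the uniform law on its translates. For a stationary ergodic pattern of law $\mathbb P$, cut off near the faces of $(0,1/\varepsilon)^d$ and periodized, the ergodic theorem gives $\mathbb P_x=\mathbb P$ almost surely.

We solve (1.1) in $\omega_\varepsilon$ with
$$
u|_{\partial\omega_\varepsilon}=0,\qquad u(0)=u_{\rm in}\mathbf 1_{y>0},\qquad\sigma(0)=\sigma_{\rm in}.\tag{2.1}
$$
Here $f$ and $\sigma_{\rm in}$ are smooth for $-1\le y\le1$, and $u_{\rm in}$ is smooth, divergence-free and zero on $\partial\omega_0$. Initial and final conditions on velocities are omitted whenever $\mathrm{Re}=0$.

For $F\in L^2$, let $\mathcal SF$ be the variational solution of $-\Delta w+\nabla q=\operatorname{div}F$, $\operatorname{div}w=0$, vanishing on the boundary. The map $F\mapsto-\nabla\mathcal SF$ is an orthogonal projection in $L^2$. Let $A$ be the Stokes operator of $\omega_\varepsilon$. The spectral theorem and the inequality $|w|_4\le C|w|_2^{1/4}|\nabla w|_2^{3/4}$ give, uniformly in $\varepsilon$,
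$$
|Ae^{-tA}w|_4\le C\min\big(t^{-11/8}|w|_2,\ t^{-7/8}|\nabla w|_2\big).\tag{2.2}
$$
If $c=\nu/\mathrm{Re}$ and $F\in W^{1,1}_tL^2$, the divergence-free no-slip solution of $c^{-1}\partial_t\phi-\Delta\phi+\nabla q=\operatorname{div}F$ satisfies
$$
\partial_t\phi=cAe^{-ctA}\mathcal S\big(F(0)+\nabla\phi(0)\big)+\int_0^tcAe^{-c(t-t')A}\mathcal S\,\partial_tF(t')\,dt'.\tag{2.3}
$$
This is Duhamel's formula for $\phi-\mathcal SF$.

The next result is of classical type [9]. We prove it for our class of data.

**Theorem 1.** *Fix $\varepsilon$ and $q=9/8$. For divergence-free $u(0)\in H^1_0$ and $\sigma(0)\in W^{1,4}$, there is a unique local strong solution:*
$$u\in L^q_tW^{2,4},\qquad \mathrm{Re}\,\partial_tu\in L^q_tL^4,\qquad\sigma\in L^\infty_tW^{1,4}.$$
*Its time of existence is bounded below in terms of $\varepsilon$ and the norms of the data.*

*Proof.* Let $\mathrm{Re}>0$. Let $\mathcal B$ be the set of divergence-free $\tilde u$, with the prescribed initial and boundary values, such that $\|\tilde u\|_{L^qW^{2,4}}+\|\partial_t\tilde u\|_{L^qL^4}\le1$ on $(0,T_0)$. As $7q/8<1$, it contains $e^{-tA}u(0)$ for small $T_0$.

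For $\tilde u\in\mathcal B$ we have $\int|\nabla\tilde u|_\infty\le CT_0^{1/9}$. Solving the constitutive equation along characteristics gives $\sigma$ bounded in $L^\infty W^{1,4}\cap W^{1,q}L^4$. Let $u$ solve the unsteady Stokes problem with force $\operatorname{div}(\sigma-\mathrm{Re}\,\tilde u\otimes\tilde u)+f$. By (2.2) and (2.3), $\|\partial_tu\|_{L^qL^4}\to0$ as $T_0\to0$. The steady estimate and the bound $|\tilde u\cdot\nabla\tilde u|_4\le C\|\tilde u\|_{W^{2,4}}^{7/8}$ give the same for $\|u\|_{L^qW^{2,4}}$. Hence $u\in\mathcal B$.

Differences satisfy $\|\delta\sigma\|_{L^\infty L^2}\le C\|\delta\tilde u\|_{L^1H^1}$. The set $\mathcal B$ is closed in $E=L^\infty L^2\cap L^2H^1$, and
$$\|\delta u\|_E\le C\big(\|\delta\sigma\|_{L^2L^2}+\|\delta\tilde u\|_{L^2L^4}\big)\le CT_0^{1/8}\|\delta\tilde u\|_E.$$
This gives existence and uniqueness. If $\mathrm{Re}=0$, drop the conditions on $\partial_t\tilde u$ and $\tilde u(0)$, and take $E=L^qH^1$. ∎

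## 3. Asymptotic expansion

### 3.1. Main ideas: ansatz

Near a point $(x,0)$ we use the variables $Z=(X,Y)$ and look for
$$
u(t,x+\varepsilon X,\varepsilon Y)\approx\varepsilon\big(Y\gamma+V\big),\qquad\sigma(t,x+\varepsilon X,\varepsilon Y)\approx\sigma_w+\Sigma,
$$
where $\gamma$ and $\sigma_w$ are the shear rate and the stress of the flat flow at the wall. Inertia vanishes at this scale, but the constitutive equation is invariant. The stress corrector $\Sigma$ is therefore of order one, whereas it is of order $\varepsilon$ in [8].

### 3.2. Elementary problems

■ **Main order.** Throughout, $(u_0,p_0,\sigma_0)$ is a smooth solution of (1.1), (2.1) on $[0,T]\times\overline{\omega_0}$, of any size. We set
$$\gamma(t,x)=\partial_yu_0(t,x,0),\qquad\sigma_w(t,x)=\sigma_0(t,x,0).$$
The vector $\gamma$ is horizontal, and $\partial_t\sigma_w=G(\sigma_w,\gamma\otimes e)$.

■ **Boundary layer.** For $(x,H)\in\mathbb T^d\times\mathscr H$, let $\Omega=\{Y>-H(X)\}$ and $\Gamma=\partial\Omega$. The point $x$ is a parameter in
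$$
\mathrm{PB}(x,H)\quad\left\{
\begin{aligned}
&-\nu\Delta V+\nabla P=\operatorname{div}\Sigma,\qquad\operatorname{div}V=0,\\
&\partial_t\Sigma+(Y\gamma+V)\cdot\nabla\Sigma=G(\sigma_w+\Sigma,\gamma\otimes e+\nabla V)-G(\sigma_w,\gamma\otimes e),\\
&V|_\Gamma=-Y\gamma,\qquad\Sigma(0)=0.
\end{aligned}\right.
$$

■ **Slip.** Write $\overline F(Y)=\mathbb E\int_{(0,1)^d}F(X,Y)\,dX$, where $\mathbb E$ is the expectation under $\mathbb P_x$. We define
$$
s(t,x)=\lim_{Y\to\infty}\overline V(t,Y).\tag{3.1}
$$
It depends only on $\mathbb P_x$, on $\sigma_{\rm in}(x,0)$ and on $\gamma(t',x)$ for $t'\le t$.

■ **Main correction.** Let $\mathsf A=\partial_\sigma G$ and $\mathsf B=\partial_LG$, evaluated at $(\sigma_0,\nabla u_0)$. With zero initial data, we consider
$$
\mathrm{pb}^{(1)}\quad\left\{
\begin{aligned}
&\mathrm{Re}\,(\partial_tu_1+u_0\cdot\nabla u_1+u_1\cdot\nabla u_0)-\nu\Delta u_1+\nabla p_1=\operatorname{div}\sigma_1,\\
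&\partial_t\sigma_1+u_0\cdot\nabla\sigma_1+u_1\cdot\nabla\sigma_0=\mathsf A\sigma_1+\mathsf B\nabla u_1,\\
&\operatorname{div}u_1=0,\qquad u_1|_{y=0}=s,\qquad u_1|_{y=1}=0.
\end{aligned}\right.
$$

## 4. Analysis of the elementary problems

### 4.1. Weighted estimates

Let $\mathcal O$ be $\omega_\varepsilon$ or $\Omega$. In the second case we read $\varepsilon=1$. Put $\rho=y+2\varepsilon$ and $D(z)=\mathcal O\cap B(z,\rho(z)/8)$, and define
$$
[F]_\mu=\sup_z\Big(\frac{\rho(z)}\varepsilon\Big)^\mu\Big(\rho(z)^{-n}\int_{D(z)}|F|^4\Big)^{1/4},\qquad\|F\|_\mu=[F]_\mu+[\rho\nabla F]_\mu.
$$
Replacing $1/8$ by a smaller constant gives equivalent norms. At the scale of $D(z)$ the boundary is uniformly smooth. Morrey's inequality, summed along a vertical dyadic chain for the second bound, gives
$$
|F|\le C(\varepsilon/\rho)^\mu\|F\|_\mu,\qquad|w|\le C\rho\,(\varepsilon/\rho)^\mu[\nabla w]_\mu,\tag{4.1}
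$$
where $\mu<1$ and $w$ vanishes on the rough wall. By covering, integrals of $|F|^q$, $q\le4$, over unions of sets $D(z)$ can be estimated as if $|F|\le C[F]_\mu(\varepsilon/\rho)^\mu$.

From now on, constants are independent of $\varepsilon$, $x$ and $H$. We fix
$$\beta=3/5,\qquad\kappa=99/100.$$

We use the large-scale Lipschitz estimate for the Stokes system, see [17] and [18, Theorem A and the comment after Theorem C]. *Let $w$ solve the homogeneous Stokes system in $\Omega\cap Q_R$ and vanish on $\Gamma\cap Q_R$, where the cube $Q_R$ has side $2R$ and is centred on $\{Y=0\}$. For $2\le\ell\le R/4$, the mean of $|\nabla w|^2$ on $\Omega\cap Q_\ell$ is at most $C(M)$ times its mean on $\Omega\cap Q_R$.* It is stated there for $n=3$. The case $n=2$ follows by adding a dummy variable.

Below the scale $\rho$ we use the classical local $W^{1,4}$ and $W^{2,4}$ estimates [10, Chapter IV]. Together, these results show that a homogeneous no-slip solution in $\mathcal O\cap B(z,R)$ satisfies
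$$
|\nabla w(z)|\le CR^{-n/2}\|\nabla w\|_{L^2(\mathcal O\cap B(z,R))},\qquad R\le\operatorname{diam}\mathcal O.\tag{4.2}
$$

**Proposition 1.** *Let $0<\mu<1$. If $[F]_\mu<\infty$, the no-slip Stokes problem with force $\operatorname{div}F$ has a unique solution $\mathcal SF$ with $[\nabla\mathcal SF]_\mu<\infty$, and*
$$[\nabla\mathcal SF]_\mu\le C[F]_\mu,\qquad\|\nabla\mathcal SF\|_\mu\le C\|F\|_\mu.$$
*In $\omega_\varepsilon$, the solution $w$ with force $h\in L^4$ satisfies $\|\nabla w\|_\mu\le C\varepsilon^{-\mu}|h|_4$. In $\Omega$,*
$$
|\nabla\mathcal SF|_\infty\le C(1+|F|_\infty)\log(2+\|F\|_\mu).\tag{4.3}
$$

*Proof.* We first derive a kernel bound, in the spirit of [3, 18]. If $g$ is supported in $B(z,R/2)$, then (4.2) gives $|\nabla\mathcal Sg|\le CR^{-n/2}|g|_2$ outside $B(z,R)$. By self-adjointness, if $F\in L^2$ vanishes in $B(z,R)$, the $L^2$ norm of $\nabla\mathcal SF$ on $B(z,R/2)$ is at most $CR^{-n/2}|F|_1$. Applying (4.2) again and summing over dyadic annuli, we get
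$$
|\nabla\mathcal SF(z)|\le C\int|z-\tilde z|^{-n}|F(\tilde z)|\,d\tilde z,\qquad z\notin\operatorname{supp}F.\tag{4.4}
$$
Let $R\ge\rho(z)/32$. Since $\mu<1$, we have $\int_{B(z,R)}|F|\le CR^n(\varepsilon/R)^\mu[F]_\mu$. Since $\mu>0$, it follows that
$$
\int_{|z-\tilde z|>R}|z-\tilde z|^{-n}|F|\,d\tilde z\le C(\varepsilon/R)^\mu[F]_\mu.\tag{4.5}
$$
In particular, in $\Omega$ we can define $\mathcal SF=\lim_{R\to\infty}\mathcal S(F\mathbf 1_{B(0,R)})$. Uniqueness follows by letting $R\to\infty$ in (4.2).

Now apply the $L^2$ bound to $F\mathbf 1_{D(z)}$, and (4.4)–(4.5) to the rest of $F$. The quadratic mean of $\nabla\mathcal SF$ on $B(z,\rho/16)$ is thus at most $C(\varepsilon/\rho)^\mu[F]_\mu$. The local estimates give the first two inequalities.

For a force $h$, extend it by zero and solve a Dirichlet problem for the Laplacian in $\mathbb T^d\times(-1,1)$. This gives $h=\operatorname{div}F$ with $\|F\|_{W^{1,4}}\le C|h|_4$. As $n<4$, we have $\|F\|_\mu\le C\varepsilon^{-\mu}|h|_4$.

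Finally, for small $\delta$, cut $F$ at distances $\delta\rho$ and $\rho/\delta$ from $z$. Use the $L^2$ bound and the local $W^{2,4}$ estimate for the inner part, (4.4) for the middle part and (4.5) for the outer part. We obtain
$$|\nabla\mathcal SF(z)|\le C|F|_\infty\log(1/\delta)+C(\delta^{1/4}+\delta^\mu)\|F\|_\mu.$$
Optimizing in $\delta$ proves (4.3). ∎

**Lemma 2.** *Let $u$ be divergence-free and zero on $\partial\mathcal O$, and put $\Lambda(t)=\int_0^t|\nabla u|_\infty$. If $\partial_t\tau+u\cdot\nabla\tau=\mathcal G$, then*
$$\|\tau(t)\|_\beta\le Ce^{C\Lambda(t)}\|\tau(0)\|_\beta+C\int_0^te^{C(\Lambda(t)-\Lambda(t'))}\|\mathcal G(t')\|_\beta\,dt'.$$
*The same holds for $[\cdot]_\beta$.*

*Proof.* Let $k=e^{\Lambda(t)-\Lambda(t')}$. The flow between $t'$ and $t$ preserves volume and is $k$-bi-Lipschitz. It changes $\rho$ by a factor at most $k$, because $|u|\le\rho|\nabla u|_\infty$. The image of $D(z)$ is therefore covered by $Ck^C$ sets of the same kind, with weights comparable up to $Ck$. So composition with the flow has norm at most $Ck^C$, and Duhamel's formula concludes. ∎

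### 4.2. The boundary layer

A solution of $\mathrm{PB}(x,H)$ is required to be continuous, with $\|\Sigma\|_\beta+\|\nabla V\|_\beta$ bounded in time.

Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. For horizontal $\xi$, the Newtonian boundary layer is $V_\xi=w+\mathcal S\nabla w$, where $w=-\chi(Y)Y\xi$. By uniqueness we may also use $w=-\min(Y,0)\xi$. Hence
$$
\|\nabla V_\xi\|_\beta\le C|\xi|,\qquad[\nabla V_\xi]_\beta\le C|H|_\infty^{1/4}|\xi|.\tag{4.6}
$$
The Stokes part of PB is equivalent to $V=V_\gamma+\nu^{-1}\mathcal S\Sigma$.

**Proposition 3.**

1. *$\mathrm{PB}(x,H)$ has at most one solution. It has a solution on a time interval, and with bounds, independent of $(x,H)$.*
2. *As long as $|\Sigma|\le K$, we have $\|\Sigma\|_\beta+\|\nabla V\|_\beta\le C(K)$, and the solution can be continued.*
3. *There is $\delta>0$ such that, if $H\le\delta$, the solution exists on $[0,T]$ and $|\Sigma|\le1$.*

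*Proof.* Let $\mathcal G$ be the right-hand side of the stress equation, and let $\lambda=1+|\nabla V|_\infty$. As $G$ is affine in $L$, the bound $|\Sigma|\le K$ implies
$$
\|\mathcal G\|_\beta\le C_K\big(\lambda\|\Sigma\|_\beta+\|\nabla V\|_\beta\big)\le C_K\lambda(1+\|\Sigma\|_\beta).\tag{4.7}
$$

(1) Given $\tilde\Sigma$, compute $\tilde V$ and $\tilde{\mathcal G}$, and solve the linear transport equation for $\Sigma$. By Lemma 2, this map preserves a large ball of $\sup_t\|\cdot\|_\beta$ for a short time. By (4.1), differences satisfy
$$[\delta\tilde V\cdot\nabla\Sigma]_\beta+[\delta\tilde{\mathcal G}]_\beta\le C[\delta\tilde\Sigma]_\beta.$$
So the map is a contraction for $\sup_t[\cdot]_\beta$, and the ball is complete for this distance. The argument applies to any initial value with finite norm $\|\cdot\|_\beta$.

(2) We follow the Beale–Kato–Majda argument [5, 20]. Lemma 2 and (4.7) give $1+\|\Sigma\|_\beta\le C\exp(C\int_0^t\lambda)$. Then (4.3) gives $\lambda\le C(1+\int_0^t\lambda)$, and Gronwall's lemma applies.

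(3) As long as $|\Sigma|\le1$, part (2) holds. Lemma 2 and (4.6) give $[\Sigma]_\beta\le C\int_0^t([\Sigma]_\beta+\delta^{1/4})$. By the Gagliardo–Nirenberg inequality,
$$|\Sigma|_\infty\le C[\Sigma]_\beta^{1/4}\|\Sigma\|_\beta^{3/4}\le C\delta^{1/16}.$$
Since $|\Sigma|_\infty$ is continuous in time, it never reaches $1$ if $\delta$ is small. ∎

### 4.3. The slip

Fix $x$ and a translation invariant law $\mathbb P$. Suppose that PB has a solution on $[0,T]$, with uniformly bounded stress, for all $H$ in the support of $\mathbb P$. By uniqueness these solutions commute with translations: we call such fields *stationary*. By Ascoli's theorem and uniqueness, uniformly bounded solutions depend continuously on $(x,H)$, locally uniformly in $Z$. Expectations are thus well defined.

Horizontal derivatives of stationary fields have zero mean. Hence a stationary field $w$ vanishing on $\Gamma$ satisfies
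$$
\mathbb E\int_{(0,1)^d}\int_{-H}^Y\operatorname{div}w=\overline w(Y)\cdot e,\qquad Y>0.\tag{4.8}
$$
Below, $\mathsf A$ and $\mathsf B$ are taken at $(t,x,0)$. The nonlinear part of the stress equation is
$$Q=-V\cdot\nabla\Sigma+\mathcal G-\mathsf A\Sigma-\mathsf B\nabla V.$$

**Proposition 4.** *The integrals*
$$m=\int_0^\infty\overline Q\,dY,\qquad\mathcal M=\int_0^\infty\overline\Sigma\,dY,\qquad J=\int_0^\infty\partial_Y\overline V\,dY$$
*converge absolutely and are bounded. The slip $s=\overline V|_{Y=0}+J$ exists, it is horizontal, and*
$$
\nu J=-(\mathcal Me)',\qquad\partial_t\mathcal M=\mathsf A\mathcal M+\mathsf B(J\otimes e)+m,\qquad\mathcal M(0)=0.\tag{4.9}
$$

*Proof.* Applying (4.8) to $Y\gamma+V$ gives $\overline V\cdot e=0$.

Let $\Xi$ be a stationary matrix field with $\|\Xi\|_\beta\le C$, whose divergence is a gradient. Averaging $\partial_Y(\operatorname{div}\Xi)_i=\partial_i(\operatorname{div}\Xi)_n$ for $i\le d$ shows that $(\overline\Xi e)'$ is affine in $Y$. It tends to zero, so
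$$
(\overline\Xi e)'=0\quad\text{for }Y>0.\tag{4.10}
$$
With $\Xi=\nu\nabla V+\Sigma$, this reads $\nu\partial_Y\overline V=-(\overline\Sigma e)'$. The term $Y\gamma\cdot\nabla\Sigma$ has zero mean, so
$$\partial_t\overline\Sigma=\mathsf A\overline\Sigma+\mathsf B(\partial_Y\overline V\otimes e)+\overline Q.$$
For each $Y$, this is a linear differential equation for $\overline\Sigma$ with source $\overline Q$.

By (4.1), $[Q]_{2\beta}\le C$. By stationarity we may average over horizontal cubes of any size, and so
$$\int_\ell^\infty|\overline Q|\,dY\le C(1+\ell)^{1-2\beta},\qquad \ell\ge0.$$
Gronwall's lemma gives the integrability of $\overline\Sigma$. Integrating in $Y$ gives (4.9). ∎

### 4.4. The main correction

The slip is only bounded in $x$, so we solve $\mathrm{pb}^{(1)}$ by transposition. The adjoint system is
$$
\begin{aligned}
&\mathrm{Re}\,\big(-\partial_t\psi-u_0\cdot\nabla\psi+(\nabla u_0)^T\psi\big)+\nabla\sigma_0:\Psi-\operatorname{div}\Pi=g,\qquad\operatorname{div}\psi=0,\\
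&\partial_t\Psi+u_0\cdot\nabla\Psi+\mathsf A^*\Psi=\mathbb D(\psi),\qquad\Pi=\nu\nabla\psi-\pi I-\mathsf B^*\Psi,
\end{aligned}
$$
with $\psi=0$ on $\partial\omega_0$, zero data at $t=T$, and $\pi$ of zero mean.

**Proposition 5.** *For $g\in L^2((0,T)\times\omega_0)$ this system has a unique solution with*
$$\|\psi\|_{L^2H^2}+\|\Pi\|_{L^2H^1}+\|\Psi\|_{L^\infty H^1}\le C\|g\|_{L^2}.$$

*Proof.* The transport equation gives $\|\Psi(t)\|_{H^1}\le C\int_t^T\|\psi\|_{H^2}$. The $L^2$ regularity of the linearized Navier–Stokes problem (the steady Stokes problem if $\mathrm{Re}=0$) gives
$$\int_t^T\big(\|\psi\|_{H^2}^2+\|\pi\|_{H^1}^2\big)\le C\int_t^T\big(|g|_2^2+\|\Psi\|_{H^1}^2\big).$$
The coupling is of Volterra type, so Picard iteration converges. ∎

Suppose that $(v,\tau)$ solves $\mathrm{pb}^{(1)}$ with any value on $y=0$, and with sources $-\operatorname{div}F$ and $Q$ added to the right-hand sides of the first two equations. Testing these equations with $\psi$ and $\Psi$ gives
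$$
\iint v\cdot g=\iint_{y=0}v\cdot\Pi e+\iint Q:\Psi+\iint F:\nabla\psi,\tag{4.11}
$$
where double integrals include time. Accordingly, $u_1\in L^2((0,T)\times\omega_0)$ is defined by
$$
\iint u_1\cdot g=\iint_{y=0}s\cdot\Pi e\qquad\text{for all }g.\tag{4.12}
$$

## 5. Error estimates

### 5.1. Remainder and lift procedure

Write $u_0=(\partial_y\Phi,-\operatorname{div}_x\Phi)$ with $\Phi=\int_0^yu_0'$. Extend $\Phi,p_0,\sigma_0$ smoothly to $y\ge-1$, keeping $\sigma_0(0)=\sigma_{\rm in}$. The remainder $v=u-u_0$, $\tau=\sigma-\sigma_0$ satisfies $\tau(0)=0$ and
$$
\begin{aligned}
-\nu\Delta v+\nabla q&=\operatorname{div}\tau+h,\qquad \partial_t\tau+u\cdot\nabla\tau=\mathcal G,\\
h&=R_1-\mathrm{Re}\,(\partial_tv+v\cdot\nabla u_0+v\cdot\nabla v+u_0\cdot\nabla v),\\
\mathcal G&=R_2-v\cdot\nabla\sigma_0+G(\sigma,\nabla u)-G(\sigma_0,\nabla u_0).
\end{aligned}
$$
The residuals $R_1,R_2$ are smooth and vanish for $y\ge0$. They are thus $O(\varepsilon)$ in $\omega_\varepsilon$, with their derivatives.

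The boundary values are carried by the divergence-free field
$$v_{\rm lift}=-\big(\partial_y(\chi(y/\varepsilon)\Phi),\,-\chi(y/\varepsilon)\operatorname{div}_x\Phi\big).$$
It is supported in $y\le\varepsilon$, and $|\partial_t^j\nabla^kv_{\rm lift}|\le C\varepsilon^{1-k}$. We split $v=v^s+v^i$, where
$$v^s=v_{\rm lift}+\mathcal S(\nabla v_{\rm lift}+\nu^{-1}\tau).$$
The inertial part $v^i$ is the no-slip solution of $-\nu\Delta v^i+\nabla q^i=h$. The next lemma will control $\partial_tv$.

**Lemma 6.** *For bounded $t>0$, $\ |Ae^{-tA}\mathcal SF|_4\le Ct^{-\kappa}\varepsilon^\beta[F]_\beta$.*

*Proof.* Let $[F]_\beta=1$, $F^+=F\mathbf 1_{\rho>t}$ and $F^-=F-F^+$. Then
$$|\nabla\mathcal SF^+|_2\le|F^+|_2\le C\varepsilon^\beta t^{1/2-\beta}.$$
With $\mu=0.99$ we have $[F^-]_\mu\le C(t/\varepsilon)^{\mu-\beta}$. Proposition 1 and (4.1) give $|\mathcal SF^-|_2\le C\varepsilon^\beta t^{\mu-\beta}$. By (2.2), the two contributions are at most $C\varepsilon^\beta t^{-0.975}$ and $C\varepsilon^\beta t^{-0.985}$. ∎

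### 5.2. Estimate on the remainder

Set
$$K_\varepsilon(t)=\sup_{[0,t]}|\sigma|_\infty+\int_0^t|\nabla u|_\infty.$$

**Proposition 7.** *For every $K$ there are $C$ and $\varepsilon_0$ with the following property. If $\varepsilon\le\varepsilon_0$, $T'\le T$ and $K_\varepsilon(T')\le K$, then on $[0,T']$*
$$
\|\tau\|_\beta+\|\nabla v^s\|_\beta+\varepsilon^{-\beta}|v|_4\le C,\tag{5.1}
$$
*and, for almost every $t$,*
$$
\|\nabla v^i\|_\beta+[\partial_t\tau]_\beta+\varepsilon^{-1/2}|\nabla v^i|_\infty+\varepsilon^{-2\beta}|\nabla v^i|_2^2\le Ct^{-\kappa}.\tag{5.2}
$$

*Proof.* By continuity we may assume $\mathrm{Re}\,|v|_4\le1$, since (5.1) improves this bound. Put
$$\lambda=1+|\nabla v|_\infty,\qquad b=\mathrm{Re}\,\varepsilon^{-\beta}|\partial_tv|_4,\qquad N=1+\|\tau\|_\beta+\int_0^tb.$$
Then $\int_0^{T'}\lambda\le C$, $\ \mathrm{Re}\,|v|_4\le C\varepsilon^\beta N$ and $\|\nabla v^s\|_\beta\le CN$.

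**Step 1: velocity.** Write $h=h_0-\mathrm{Re}\operatorname{div}(v\otimes u_0)$, so that $|h_0|_4\le C\varepsilon^\beta(\lambda N+b)$. As $|u_0|\le C\rho$, we have $\mathrm{Re}\,[v\otimes u_0]_\beta\le CN$. Proposition 1 gives $[\nabla v]_\beta\le C(\lambda N+b)$. Moreover $|u_0\cdot\nabla v|_4\le C\varepsilon^\beta[\nabla v]_\beta$. Using Proposition 1 again, with $\mu=\beta$ and with $\mu=1/10$, we obtain
$$
\varepsilon^{-\beta}|h|_4+\|\nabla v^i\|_\beta+\varepsilon^{-1/2}|\nabla v^i|_\infty\le C(\lambda N+b).\tag{5.3}
$$

**Step 2: stress.** As in (4.7), using (4.1) for $v-v_{\rm lift}$,
$$\|\mathcal G\|_\beta\le C\big(1+\lambda\|\tau\|_\beta+\|\nabla v\|_\beta\big)\le C(\lambda N+b).$$
Lemma 2 and the bound $|u|\le C\lambda\rho$ give
$$
\|\tau(t)\|_\beta\le C\int_0^t(\lambda N+b),\qquad[\partial_t\tau]_\beta\le C(\lambda N+b).\tag{5.4}
$$

**Step 3: acceleration.** Let $\mathrm{Re}>0$. We apply (2.3) to $\phi=v-v_{\rm lift}$ and $F=F_1+F_2$, where $F_1=\nabla v_{\rm lift}+\nu^{-1}\tau$ and
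$$\nu F_2=-\mathrm{Re}\,(u\otimes u-u_0\otimes u_0)-\Big(\int_y^1(R_1-\mathrm{Re}\,\partial_tv_{\rm lift})\Big)\otimes e.$$
Initially, $[F_1+\nabla\phi]_\beta\le C$ and $|F_2|_2\le C\varepsilon$. Moreover $|\partial_tF_2|_2\le C\varepsilon^\beta(N+b)$. Lemma 6 for $F_1$ and (2.2) for $F_2$ yield
$$
b(t)\le Ct^{-\kappa}+C\int_0^t(t-t')^{-\kappa}(\lambda N+b)(t')\,dt'.\tag{5.5}
$$
This is trivial if $\mathrm{Re}=0$.

**Step 4: conclusion.** Multiply (5.5) by $e^{-kt}$ and integrate. For large $k$ the term in $b$ is absorbed, so $\int_0^tb\le C+C\int_0^t\lambda N$. With (5.4), this gives $N\le C+C\int_0^t\lambda N$, hence $N\le C$.

Now (5.3) gives $\lambda\le C+C\varepsilon^{1/2}(\lambda+b)$, so $\lambda\le C(1+b)$ for small $\varepsilon$. The singular Gronwall lemma [14, Lemma 7.1.1] applied to (5.5) gives $b\le Ct^{-\kappa}$. This proves (5.1), where for $\mathrm{Re}=0$ the bound on $|v|_4$ comes from (4.1). It also proves the first three bounds in (5.2).

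Finally, $|v^i|_4\le|v|_4+|v^s|_4\le C\varepsilon^\beta$, and so $\nu|\nabla v^i|_2^2=\int h\cdot v^i\le C\varepsilon^{2\beta}t^{-\kappa}$. ∎

**Lemma 8.** *Assume that $K_\varepsilon(T_\varepsilon)\le K$, $T_\varepsilon\to T_1$ and $(x_\varepsilon,H_\varepsilon^{x_\varepsilon})\to(x,H)$. Set*
$$(V_\varepsilon,\Sigma_\varepsilon)(t,Z)=(\varepsilon^{-1}v^s,\tau)\big(t,(x_\varepsilon,0)+\varepsilon Z\big).$$
*Then $\mathrm{PB}(x,H)$ has a solution on $[0,T_1]$, with bounds depending only on $K$. If $t_\varepsilon\le T_\varepsilon$ and $t_\varepsilon\to t$, then $V_\varepsilon(t_\varepsilon)\to V(t)$ in $C^1_{\rm loc}$, and $\Sigma_\varepsilon(t_\varepsilon)\to\Sigma(t)$ in $C^0_{\rm loc}$ and weakly in $W^{1,4}_{\rm loc}$. These limits hold up to the wall, after flattening it by a vertical shift.*

*Proof.* The weighted norms are invariant under this rescaling. Extend the fields as constants in time after $T_\varepsilon$. By (5.1) and (5.2), $\Sigma_\varepsilon$ is bounded in $W^{1,4}_{\rm loc}$ and equicontinuous in time in $L^4_{\rm loc}$. A subsequence therefore converges locally uniformly in $(t,Z)$ to some $\Sigma$ with $\|\Sigma\|_\beta\le C$.

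The fields $V_\varepsilon(t_\varepsilon)$ are bounded in $W^{2,4}_{\rm loc}$, and the rescaled $\varepsilon^{-1}u_0$ tends to $Y\gamma$. Every cluster point of $V_\varepsilon(t_\varepsilon)$ thus solves the Stokes part of PB, with $\|\nabla V\|_\beta\le C$. By Proposition 1 it equals $V_\gamma+\nu^{-1}\mathcal S\Sigma(t)$.

By (5.2), the rescaled $\varepsilon^{-1}v^i$ tends to zero in $L^1_tC^1_{\rm loc}$. The term $R_2-v\cdot\nabla\sigma_0$ also tends to zero. We can therefore pass to the limit in the stress equation. Uniqueness for PB gives the convergence of the whole sequence. ∎

**Theorem 2.** *The following statements are equivalent.*

**(B)** *For all $(x,H)\in\mathcal K$, the problem $\mathrm{PB}(x,H)$ has a solution on $[0,T]$, and the stresses $\Sigma$ are uniformly bounded.*

**(U)** *For small $\varepsilon$, the problem (1.1), (2.1) has a strong solution on $[0,T]$, and $\limsup K_\varepsilon(T)<\infty$.*

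*When they hold, so do (5.1) and (5.2) on $[0,T]$. In particular,*
$$|\sigma-\sigma_0|+t^\kappa|\nabla u-\nabla u_0|\le C\Big(\frac\varepsilon{y+2\varepsilon}\Big)^{3/5}.$$

*Proof.* Lemma 8 shows that (U) implies (B). Assume (B). By Proposition 3, $|\Sigma|+|\nabla V|\le K_1$ for all these boundary layers. Set
$$K=\sup|\sigma_0|+T\sup|\nabla u_0|+(1+T)(K_1+1)+1.$$
Let $T_\varepsilon$ be the supremum of the times $t\le T$ such that the solution exists on $[0,t]$ with $K_\varepsilon(t)\le K$. Proposition 7 bounds $\|u\|_{H^1}+\|\sigma\|_{W^{1,4}}$ at almost all times near $T_\varepsilon$. By Theorem 1 the solution reaches $T_\varepsilon$, and either $T_\varepsilon=T$ or $K_\varepsilon(T_\varepsilon)=K$.

We claim that $|\tau|+|\nabla v^s|\le K_1+1$ up to time $T_\varepsilon$, for small $\varepsilon$. Otherwise this fails at a sequence of points $(t_\varepsilon,x_\varepsilon,y_\varepsilon)$. The decay in (5.1) forces $y_\varepsilon/\varepsilon$ to stay bounded. After extraction, Lemma 8 contradicts the definition of $K_1$.

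The claim and (5.2) give $K_\varepsilon(T_\varepsilon)\le K-1+C\varepsilon^{1/2}<K$. Hence $T_\varepsilon=T$. ∎

### 5.3. The wall law

**Theorem 3.** *Assume (B). Let $s$ be the slip (3.1), and let $u_1$ be the solution of $\mathrm{pb}^{(1)}$. Then*
$$\|u-u_0-\varepsilon u_1\|_{L^2((0,T)\times\omega_0)}=o(\varepsilon).$$

*Proof.* **Step 1: duality.** In $\omega_0$, the pair $(v,\tau)$ has zero initial data. It satisfies (4.11) with $F=\mathrm{Re}\,v\otimes v$ and
$$Q_\varepsilon=-v\cdot\nabla\tau+G(\sigma,\nabla u)-G(\sigma_0,\nabla u_0)-\mathsf A\tau-\mathsf B\nabla v.$$
By (5.1), $|v\otimes v|_2\le C\varepsilon^{6/5}$. The trace of $v^i$ on $y=0$ has $L^2$ norm at most $\varepsilon^{1/2}|\nabla v^i|_2$. By (5.2), it is $O(\varepsilon^{11/10})$ in $L^2_{t,x}$. Thus, uniformly for $\|g\|_{L^2}\le1$,
$$
\frac1\varepsilon\iint v\cdot g=\iint_{y=0}\frac{v^s}\varepsilon\cdot\Pi e+\frac1\varepsilon\iint Q_\varepsilon:\Psi+o(1).\tag{5.6}
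$$

**Step 2: averaging.** Fix a time at which (5.2) holds for all small $\varepsilon$ of the sequence. Then $[Q_\varepsilon]_{2\beta}\le Ct^{-\kappa}$. The trace theorem gives $\|\varphi\|_{L^2(y<\eta)}\le C\eta^{1/2}\|\varphi\|_{H^{3/4}}$. Summing over dyadic layers, we find for $\ell\ge0$
$$
\frac1\varepsilon\int_{y>\varepsilon\ell}|Q_\varepsilon||\varphi|\le Ct^{-\kappa}(1+\ell)^{1-2\beta}\|\varphi\|_{H^{3/4}(\omega_0)}.\tag{5.7}
$$
With $\ell=0$, this shows that $Q_\varepsilon/\varepsilon$ is relatively compact in the dual of $H^1(\omega_0)$.

To identify its limit, take $\varphi$ smooth and fix $\ell$. Averaging over horizontal shifts of size $\varepsilon$ gives
$$\frac1\varepsilon\int_{0<y<\varepsilon\ell}Q_\varepsilon:\varphi=\int_{\mathbb T^d}\varphi(x,0):\Big(\int_{(0,1)^d\times(0,\ell)}Q_\varepsilon\big((x,0)+\varepsilon Z\big)\,dZ\Big)dx+o(1).$$
The inner integral is bounded. By Lemma 8 and (5.2), along any sequence $(x_\varepsilon,H_\varepsilon^{x_\varepsilon})\to(x,H)$ it tends to the same integral of the term $Q$ of $\mathrm{PB}(x,H)$. Skorokhod's representation theorem and dominated convergence show that the right-hand side tends to $\int\varphi(x,0):\int_0^\ell\overline Q\,dY\,dx$.

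Let $\ell\to\infty$, using (5.7). By dominated convergence in time,
$$Q_\varepsilon/\varepsilon\to m\,\delta_{y=0}\quad\text{strongly in }L^1\big(0,T;H^1(\omega_0)^*\big).$$
In the same way, $v^s/\varepsilon$ is bounded on $y=0$ and converges weakly to $\overline V|_{Y=0}$ at each time. It therefore converges strongly in $L^2(0,T;H^{-1/2}(\mathbb T^d))$. By Proposition 5, the right-hand side of (5.6) tends, uniformly in $g$, to
$$
\iint_{y=0}\big(\overline V|_{Y=0}\cdot\Pi e+m:\Psi\big).\tag{5.8}
$$

**Step 3: the concentrated source is a slip.** On $y=0$ we have $u_0=0$, so $\partial_t\Psi+\mathsf A^*\Psi=\mathbb D(\psi)$. Moreover $\nabla\psi=\partial_y\psi\otimes e$, with $\partial_y\psi$ horizontal. Using (4.9) and integrating by parts in time,
$$
\begin{aligned}
\int_0^Tm:\Psi&=-\int_0^T\big((\mathcal Me)\cdot\partial_y\psi+J\cdot(\mathsf B^*\Psi)e\big)\\
&=\int_0^TJ\cdot\big(\nu\partial_y\psi-(\mathsf B^*\Psi)e\big)=\int_0^TJ\cdot\Pi e.
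\end{aligned}
$$
The pressure does not contribute because $J$ is horizontal. Hence (5.8) equals $\iint_{y=0}s\cdot\Pi e$, which is $\iint u_1\cdot g$ by (4.12). Taking the supremum over $g$ concludes the proof. ∎

We say that the law *confines the stress* if $\sigma_{\rm in}$ takes values in a compact set which is forward invariant under $\dot S=G(S,L(t))$, for all bounded trace-free $L(t)$. An example is Larson's model [21],
$$G=L\sigma+\sigma L^T-\tfrac2k(L:\sigma)\sigma-\mathrm{We}^{-1}\big(\sigma-\tfrac knI\big),\qquad k>0,$$
with the set $\{\sigma\ge0,\ \operatorname{tr}\sigma=k\}$. For the use of stress bounds in global existence results, see [7].

**Corollary 4.** *The statement (U) and the wall law hold in each of the following cases:*

1. *for every law and every wall, on a time interval independent of $\varepsilon$ and of the patterns $H_\varepsilon\in\mathscr H$;*
2. *for every law, on all of $[0,T]$, if $H_\varepsilon\le\delta$, where $\delta>0$ is independent of $\varepsilon$;*
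3. *for every wall, on all of $[0,T]$, if the law confines the stress.*

*Proof.* In each case (B) follows from Proposition 3. In the third case, $S=\sigma_w+\Sigma$ solves $\dot S=G(S,\gamma\otimes e+\nabla V)$ along characteristics, so it stays in the compact set. ∎

## 6. Evaluation of the slip and effect of elasticity

The approximation can be computed without meshing the rough channel:

> Compute the flat flow and its wall shear $\gamma$.
> For each $x$, advance PB in time and deduce $s$.
> Solve the linear problem $\mathrm{pb}^{(1)}$.

We now compare $s$ with the Newtonian slip. Fix a translation invariant law $\mathbb P$, and write
$$\langle F\rangle=\lim_{\ell\to\infty}\mathbb E\int_{(0,1)^d}\int_{-H}^\ell F\,dY\,dX.$$
Set $W_\xi=Y\xi+V_\xi$. By (4.8) and (4.10), $\overline{V_\xi}$ is a constant $\alpha\xi$ for $Y\ge0$. The matrix $\alpha$ gives the usual Navier law.

**Lemma 9.** *Let $\Xi$ be as in (4.10). Let $W$ be stationary, divergence-free and zero on $\Gamma$, with $[\nabla W-\xi\otimes e]_\beta\le C$ for some horizontal $\xi$. Then $\langle\Xi:\nabla W\rangle=0$. Consequently*
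$$
\xi\cdot s=\xi\cdot\alpha\gamma-\nu^{-1}\langle\Sigma:\nabla W_\xi\rangle,\tag{6.1}
$$
*and $\alpha$ is positive definite unless $H=0$ almost surely.*

*Proof.* Write $\operatorname{div}\Xi=\nabla P$. The oscillation of $P$ on $D(Z)$ is $O(\rho^{-\beta})$, so $P$ has a limit as $Y\to\infty$, independent of $X$. We normalize this limit to zero. Then $P$ is stationary and $O(\rho^{-\beta})$. By (4.8) and (4.10), the truncated mean of $\Xi:\nabla W$ is
$$\overline{W\cdot(\Xi-PI)e}\,(\ell)=\ell\,\xi\cdot\overline\Xi e+O(\ell^{1-2\beta})=O(\ell^{1-2\beta}).$$

Put $w=V-V_\gamma$. The pairs $(\Xi,W)=(\nu\nabla w+\Sigma,W_\xi)$ and $(\nabla V_\xi,w)$ give
$$-\nu^{-1}\langle\Sigma:\nabla W_\xi\rangle=\langle\nabla w:\nabla W_\xi\rangle=\langle\xi\cdot\partial_Yw\rangle=\xi\cdot(s-\alpha\gamma).$$
Finally, $\Xi=\nabla V_\xi$ and $W=V_\xi+\min(Y,0)\xi$ give $\xi\cdot\alpha\xi=\langle|\nabla W|^2\rangle$. For $\xi\ne0$, this vanishes only if $\max(Y,0)\xi$ is a Stokes flow in $\Omega$, which forces $H=0$. ∎

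Consider the Oldroyd-B fluid and, as flat flow, the steady Poiseuille flow $u_0=y(1-y)\gamma$ with $f=2\gamma\ne0$. Its wall shear $\gamma$ and its wall stress
$$\sigma_w=r(\gamma\otimes e+e\otimes\gamma)+2r\,\mathrm{We}\,\gamma\otimes\gamma$$
do not depend on time, and $s(0)=\alpha\gamma$. Write $\partial_\gamma=\gamma\cdot\nabla$.

**Proposition 10.**

1. *We have*
$$\gamma\cdot\dot s(0)=-\frac{2r}{1-r}\Big(\mathrm{We}\,\langle|\partial_\gamma V_\gamma|^2\rangle+\langle\partial_\gamma V_\gamma\cdot\partial_YV_\gamma\rangle\Big).$$
*Unless $H$ is almost surely constant along $\gamma$, this is nonzero for all $\mathrm{We}$ but at most one. The slip is then not a function of the present values of $\gamma$ and $\sigma_w$.*

2. *Assume that $\inf_{k\in\mathbb R}H(k\gamma)=0$ almost surely. For each $\theta>0$, the boundary layers exist up to time $\theta/\mathrm{We}$ when $\mathrm{We}$ is large, and*
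$$\lim_{\theta\to\infty}\ \lim_{\mathrm{We}\to\infty}s(\theta/\mathrm{We})=0.$$

For an ergodic wall in dimension two, the assumption in (2) only places $Y=0$ at the level of the crests. Elasticity thus moves the effective wall up to the crests.

*Proof.* (1) For small $t$, $\|\Sigma\|_\beta+\|\nabla(V-V_\gamma)\|_\beta\le Ct$. Hence $[\Sigma-t\,\mathsf B\nabla V_\gamma]_\beta\le Ct^2$. Every term of $Q$ contains $\Sigma$, so $m=O(t)$ and $\mathcal M=O(t^2)$. Since $2\beta>1$ and $\overline{\nabla V_\gamma}=0$ for $Y>0$, formula (6.1) gives
$$\nu\,\gamma\cdot\dot s(0)=-\langle\mathsf B\nabla V_\gamma:\nabla W_\gamma\rangle.$$
Here $\mathsf BL=LS+SL^T$ with $S=\sigma_w+(r/\mathrm{We})I$. The field $S\nabla V_\gamma^T$ is divergence-free, and the divergence of $\nabla V_\gamma$ is a gradient. By Lemma 9, only $\langle\nabla V_\gamma\sigma_w:\nabla W_\gamma\rangle$ remains. As $\sigma_we=r\gamma$ and $\langle\partial_\gamma W_\gamma\rangle=0$, this equals $\langle\nabla V_\gamma\sigma_w:\nabla V_\gamma\rangle$, which is the stated formula.

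If $\langle|\partial_\gamma V_\gamma|^2\rangle=0$, then $W_\gamma$, extended by zero, is constant along $\gamma$. If $H$ is not, $W_\gamma$ vanishes on an open subset of $\Omega$. By analyticity it vanishes everywhere, which contradicts its linear growth.

(2) In the time $\theta=\mathrm{We}\,t$, the stress equation is
$$\partial_\theta\Sigma+\mathrm{We}^{-1}(Y\gamma+V)\cdot\nabla\Sigma=2r(\partial_\gamma V\otimes\gamma+\gamma\otimes\partial_\gamma V)+\mathrm{We}^{-1}\mathcal R,$$
where $\|\mathcal R\|_\beta\le C\lambda(1+\|\Sigma\|_\beta)$ and now $\lambda=1+|\nabla V|_\infty+|\Sigma|_\infty$. While $\int_0^\theta\lambda\le\mathrm{We}$, Lemma 2 gives $\|\Sigma\|_\beta\le Ce^{C\theta}$. For large $\mathrm{We}$ this condition therefore persists on any given interval of $\theta$.

By Gronwall's lemma, $\Sigma$ and $\nabla V$ converge in $[\cdot]_\beta$ to the solution of the linear problem obtained by deleting the terms in $\mathrm{We}^{-1}$. The coefficients in (4.9) stay bounded, because $\sigma_we=r\gamma$. Hence $J=O(\mathrm{We}^{-1})$, and $s(\theta/\mathrm{We})$ tends to $\overline V(\theta,0)$, where $V$ now denotes the limit velocity.

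Put $W=V+\min(Y,0)\gamma$. The divergence of $\Xi=\nu\nabla\partial_\theta W+2r\,\partial_\gamma W\otimes\gamma$ is a gradient. Lemma 9, applied with $W$ and with $\partial_\theta W$, gives
$$\frac\nu2\frac d{d\theta}\langle|\nabla W|^2\rangle=-2r\langle|\partial_\gamma W|^2\rangle,\qquad r\frac d{d\theta}\langle|\partial_\gamma W|^2\rangle=-\nu\langle|\nabla\partial_\theta W|^2\rangle.$$
So $\langle|\nabla W|^2\rangle$ is bounded. The quantity $\langle|\partial_\gamma W|^2\rangle$ is nonincreasing and integrable, hence tends to zero.

Extend $W$ by zero. Let $p_{R,\delta}$ be the probability that $H(k\gamma)\ge\delta$ for all $|k|\le R$. Outside an event of this probability, a point with $-2\delta<Y<-\delta$ is joined to the solid by a segment parallel to $\gamma$, of length at most $R|\gamma|$. Integrating along this segment, then vertically up to $Y=0$, we get
$$|\overline V(\theta,0)|\le C_{R,\delta}\langle|\partial_\gamma W|^2\rangle^{1/2}+Cp_{R,\delta}^{1/2}+C\delta^{1/2}.$$
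Let $\theta\to\infty$, then $R\to\infty$, then $\delta\to0$. ∎

## 7. Concluding remarks

### 7.1. Long times

For the Oldroyd model over a deep pattern, we do not claim that (B) holds for every $T$. Theorem 2 shows that it cannot be avoided: if it fails, the rough flows lose their uniform bounds although the flat flow is smooth. A steady wall law at large Weissenberg number would require the long-time analysis of PB.

### 7.2. Regularity of the pattern

The large-scale estimate of [18] allows very irregular walls. We use the smoothness of $H$ only at the scale of the roughness, where it keeps the velocity Lipschitz. At a re-entrant corner this already fails for the Stokes problem, so the question of jump discontinuities raised in [8] requires a different approach.

## References

1. Y. Achdou, O. Pironneau, F. Valentin, *Effective boundary conditions for laminar flows over periodic rough boundaries*, J. Comput. Phys. 147 (1998).
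2. G. Alberti, S. Müller, *A new approach to variational problems with multiple scales*, Comm. Pure Appl. Math. 54 (2001).
3. M. Avellaneda, F.-H. Lin, *$L^p$ bounds on singular integrals in homogenization*, Comm. Pure Appl. Math. 44 (1991).
4. A. Basson, D. Gérard-Varet, *Wall laws for fluid flows at a boundary with random roughness*, Comm. Pure Appl. Math. 61 (2008).
5. J. T. Beale, T. Kato, A. Majda, *Remarks on the breakdown of smooth solutions for the 3-D Euler equations*, Comm. Math. Phys. 94 (1984).
6. W. B. Black, M. D. Graham, *Wall-slip and polymer-melt flow instability*, Phys. Rev. Lett. 77 (1996).
7. L. Chupin, *Global existence results for some viscoelastic models with an integral constitutive law*, SIAM J. Math. Anal. 46 (2014).
8. L. Chupin, S. Martin, *Viscoelastic flows in a rough channel: a multiscale analysis*, arXiv:1503.03356.
9. E. Fernández-Cara, F. Guillén, R. R. Ortega, *Some theoretical results concerning non Newtonian fluids of the Oldroyd kind*, Ann. Scuola Norm. Sup. Pisa 26 (1998).
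10. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
11. D. Gérard-Varet, *The Navier wall law at a boundary with random roughness*, Comm. Math. Phys. 286 (2009).
12. D. Gérard-Varet, N. Masmoudi, *Relevance of the slip condition for fluid flows near an irregular boundary*, Comm. Math. Phys. 295 (2010).
13. D. Gérard-Varet, A. Wróblewska-Kamińska, *Boundary layer for a non-Newtonian flow over a rough surface*, SIAM J. Math. Anal. 48 (2016).
14. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Springer, 1981.
15. M. Higaki, *Navier wall law for nonstationary viscous incompressible flows*, J. Differential Equations 260 (2016).
16. M. Higaki, Y. Lu, J. Zhuge, *Wall laws for viscous flows in 3D randomly rough pipes: optimal convergence rates and stochastic integrability*, arXiv:2411.11653.
17. M. Higaki, C. Prange, *Regularity for the stationary Navier–Stokes equations over bumpy boundaries and a local wall law*, Calc. Var. PDE 59 (2020).
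18. M. Higaki, C. Prange, J. Zhuge, *Large-scale regularity for the stationary Navier–Stokes equations over non-Lipschitz boundaries*, Anal. PDE 17 (2024); arXiv:2106.09160.
19. W. Jäger, A. Mikelić, *On the roughness-induced effective boundary conditions for an incompressible viscous flow*, J. Differential Equations 170 (2001).
20. R. Kupferman, C. Mangoubi, E. S. Titi, *A Beale–Kato–Majda breakdown criterion for an Oldroyd-B fluid in the creeping flow regime*, Commun. Math. Sci. 6 (2008).
21. R. G. Larson, *A constitutive equation for polymer melts based on partially extending strand convection*, J. Rheol. 28 (1984).
22. F. Oschmann, J. Sauer, *Homogenization of regularized Oldroyd-type fluids*, arXiv:2606.07223.
23. J. Page, T. A. Zaki, *Viscoelastic shear flow over a wavy surface*, J. Fluid Mech. 801 (2016).
24. J. R. A. Pearson, C. J. S. Petrie, *On melt flow instability of extruded polymers*, in Polymer Systems: Deformation and Flow, Macmillan, 1968.
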